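# Asymptotic normality and exact regret of kernel support vector machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop distribution theory for the hinge-loss support vector machine with a Sobolev kernel, such as a Matérn kernel, when the regularization parameter tends to zero. The dimension $d$ is arbitrary, and the order of the kernel is any integer $m\ge2$ with $m>d/2$. Near the Bayes boundary, the rescaled decision function converges to the solution of a universal obstacle problem. We prove that this problem is nondegenerate for every $m$, and obtain a functional Bahadur representation around its solution. The representation yields (i) asymptotic normality of the decision function and of the fitted boundary; (ii) confidence intervals for the location of the Bayes boundary; and (iii) a bias–variance expansion of the excess misclassification risk with exact constants. To first order, the fitted boundary is that of a kernel density classifier with a second-order kernel aligned with the boundary.

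**Key words.** Asymptotic normality, Bahadur representation, equivalent kernel, hinge loss, obstacle problem, support vector machine.

## 1. Introduction

The support vector machine (SVM) [10] is a standard nonparametric classifier. Its population target is the Bayes rule [19], and there is an extensive theory of upper bounds for its risk; see [3, 6, 27]. Such bounds do not describe how the fitted boundary fluctuates. In this article we find its limit distribution and the leading constants in its excess risk.

To fix ideas, suppose that two classes have smooth overlapping densities, and that an SVM is fitted with a Matérn kernel and regularization parameter $\lambda\to0$. Given a line that crosses the Bayes boundary, we would like a confidence interval for the crossing point. We would also like to know how $\lambda$ trades bias against variance in the misclassification risk. Expansions of the latter kind are known for kernel density and nearest neighbor classifiers [13, 14, 23]. We are not aware of an answer to either question for a nonparametric SVM.

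Existing limit distributions for the hinge loss concern linear or finite-dimensional classifiers. Koo et al. [17] obtained a Bahadur representation for the linear SVM. Later work treats distributed and high-dimensional inference [18, 29, 30], binary choice models [7] and proportional asymptotics [15]. For infinite-dimensional kernel spaces, the closest result is due to Hable [12]; see also [9]. It requires a twice differentiable loss and a positive limit for $\lambda$, and it is centered at the regularized population solution. Hable leaves open whether distributional assumptions permit a normal limit (at the root-$n$ rate, in his formulation) centered at the unregularized target. For smoothing splines with $\lambda\to0$, Shang and Cheng [25] obtained a *functional Bahadur representation* by taking the second derivative of the penalized criterion as the inner product of a reproducing kernel Hilbert space. Their theory requires a smooth loss with positive expected curvature and a smooth target.

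The SVM has neither property. Its loss is linear between the margins, and its target jumps at the Bayes boundary. We therefore expand the estimator around a boundary layer. In a strip of width $h\asymp\lambda^{1/(2m+1)}$, the decision function passes from $-1$ to $1$ along a profile $U$ that solves an obstacle problem of order $2m$. Like [25], we express the linear term through the reproducing kernel of a second variation. Here the variation is that of the obstacle problem. The resulting kernel plays the role of Silverman's equivalent kernel [26].

Two difficulties arise. First, for $m\ge3$ the profile touches the obstacle at infinitely many isolated points, as in Robbins' example from optimal control [22]. A degenerate contact could make the response to noise nonlinear. We exclude this for every $m$ by counting sign changes. Second, the empirical hinge loss enforces the obstacle only approximately, and only at the data points. We handle this by deforming the argument of the fitted function, which barely changes the loss incurred beyond the margins.

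The representation holds whenever $h\to0$ and $nh^{d+2}\to\infty$, and it needs assumptions on the distribution only near the point considered. We treat a fixed kernel of integer order, a deterministic $\lambda$ and no separate intercept. Gaussian kernels, data-driven tuning and simultaneous confidence bands are not covered.

Section 2 introduces the assumptions, the profile and the equivalent kernel. Section 3 states the representation and the limit distributions. Sections 4 and 5 treat local inference and the global risk, and Section 6 gives examples. All proofs are in the Appendix.

## 2. Preliminaries

### 2.1. Notation and assumptions

Let $(X_i,Y_i)$, $i=1,\dots,n$, be i.i.d. copies of $(X,Y)\in\mathbb R^d\times\{-1,1\}$. Fix an integer $m\ge2$ with $m>d/2$. On the Sobolev space $H^m(\mathbb R^d)$ define
$$
J(f,\tilde f)=\sum_{k=0}^m c_k\int\nabla^kf\cdot\nabla^k\tilde f,\qquad c_0>0,\quad c_k\ge0,\quad c_m=1,
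$$
where $\nabla^k f$ is the full tensor of $k$th derivatives. Up to a factor that can be absorbed into $\lambda$, this covers the Matérn kernels of smoothness $m-d/2$ with any length scale. In particular, it covers the Laplace kernel in odd dimensions $d\ge3$. The SVM is
$$
\hat f=\mathop{\arg\min}_{f\in H^m(\mathbb R^d)}\Big\{\frac1n\sum_{i=1}^n\big(1-Y_if(X_i)\big)_++\frac\lambda2J(f,f)\Big\}.\tag{2.1}
$$
Put $h_\lambda=\lambda^{1/(2m+1)}$.

**Assumption 1.** On an open set $\Omega$, the measures $P(X\in\cdot\,,Y=\pm1)$ have positive continuous densities $p_\pm$. The function $g=p_+-p_-$ belongs to $C^2(\Omega)$, and $\nabla g\ne0$ on the Bayes boundary $\mathcal S=\{x\in\Omega:g(x)=0\}$.

**Assumption 2.** $h_\lambda\to0$ and $nh_\lambda^{d+2}\to\infty$.

The distribution outside $\Omega$ is arbitrary. Write $p=p_++p_-$. For $x_0\in\mathcal S$ define
$$
b=|\nabla g(x_0)|,\quad \nu=\frac{\nabla g(x_0)}b,\quad h=\Big(\frac\lambda b\Big)^{1/(2m+1)},\quad \varepsilon=(nb^2h^{d+2})^{-1/2},\quad r=\varepsilon+h .
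$$
Choose an orthogonal matrix $O$ with $Oe_1=\nu$, and set
$$
Z_i=O^\top(X_i-x_0)/h,\qquad \hat u(z)=\hat f(x_0+hOz).
$$
We write $z=(t,z')\in\mathbb R\times\mathbb R^{d-1}$ and regard functions of $t$ as functions of $z$. When $d=1$, integrals over $z'$ are omitted.

### 2.2. The boundary layer

Call $u\in H^m_{\rm loc}(\mathbb R)$ *admissible* if $|u|\le1$, and define
$$
\mathcal E(u)=\tfrac12A(u)+B(u),\qquad A(u)=\int (u^{(m)})^2dt,\qquad B(u)=\int\big(|t|-tu(t)\big)dt .
$$

**Proposition 2.1.** *The functional $\mathcal E$ has a unique admissible minimizer $U$, with the following properties.*

*(a) $U$ is odd, $U\in C^{2m-2}$, and $U^{(2m-1)}$ is bounded. Moreover, $U'(0)>0$ and $U>0$ on $(0,\infty)$.*

*(b) For some $T\in(0,\infty)$, the set $\{U=1\}$ consists of $[T,\infty)$ and isolated points $t_j\in(0,T)$. There are no such points if $m=2$. If $m\ge3$, they form a sequence $t_1<t_2<\cdots$ converging to $T$.*

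*(c) The distribution $\mu=t-(-1)^mU^{(2m)}$ is a Radon measure carried by $\Gamma=\{|U|=1\}$, and $\mu=U|\mu|$. For every $j$,*
$$
\mu(\{t_j\})>0\qquad\text{and}\qquad U''(t_j)<0 .
$$

The last display is the nondegeneracy mentioned in the Introduction. It implies that the support of $|\mu|$ is all of $\Gamma$.

### 2.3. Reproducing kernel Hilbert space

Put $t_{-j}=-t_j$, and let $\kappa_j=-\mu(\{t_j\})/U''(t_j)>0$ for indices of both signs. Define
$$
\langle v,w\rangle=\int\nabla^mv\cdot\nabla^mw\,dz+\sum_j\kappa_j\int\partial_tv(t_j,z')\,\partial_tw(t_j,z')\,dz'.\tag{2.2}
$$
The sum accounts for the motion of the contact points. It is a curvature term of the type familiar in semi-infinite programming [5, 16]. Let
$$
\mathcal H=\{v\in H^m(\mathbb R^d):v=0\text{ on }\Gamma\times\mathbb R^{d-1},\ \langle v,v\rangle<\infty\}.
$$

**Proposition 2.2.** *Under (2.2), $\mathcal H$ is a reproducing kernel Hilbert space. The representer $G_z$ of evaluation at $z$ decays exponentially. The function*
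$$
K=G_0/U'(0)
$$
*is even in $t$, is invariant under orthogonal maps of $z'$, and satisfies $\int K=1$.*

The *equivalent kernel* $K$ depends only on $(m,d)$. Set $R_K=\int K^2$, $k_1=\int t^2K$ and $k_2=\int z_2^2K$, with $k_2=0$ if $d=1$. On $\mathcal S$ define
$$
\beta=\tfrac12\big\{k_1\partial_\nu^2g+k_2(\Delta g-\partial_\nu^2g)\big\},\qquad \partial_\nu^2g=\nu^\top(\nabla^2g)\nu .
$$

## 3. Functional Bahadur representation

### 3.1. The representation

We begin with a uniform bound and a local rate of convergence.

**Proposition 3.1.** *Let Assumption 1 hold.*

*(a) Suppose that $h_\lambda\to0$ and $\liminf nh_\lambda^{d+2}>0$. For every compact $F\subset\Omega$ there is $M_0<\infty$ such that $P(\sup_F|\hat f|>M_0)=O(h_\lambda^k)$ for all $k$.*

*(b) Under Assumption 2, $\|\hat u-U\|_{H^m(|z|<D)}=O_P(r)$ for every $x_0\in\mathcal S$ and $D<\infty$.*

Define the score
$$
S_n(\psi)=\frac1{nbh^{d+1}}\sum_{i=1}^nY_i\psi(Z_i)-\int t\,\psi(z)\,dz .
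$$

**Theorem 3.2 (Functional Bahadur representation).** *Under Assumptions 1 and 2, for every $x_0\in\mathcal S$ and $D<\infty$,*
$$
\sup_{|z|\le D}\big|\hat f(x_0+hOz)-U(t)-S_n(G_z)\big|=o_P(r).
$$

### 3.2. Local asymptotic behavior

At $z=0$, the linear term is a multiple of
$$
\hat g(x_0)=\frac1{nh^d}\sum_{i=1}^nY_iK(Z_i).
$$
This is the discriminant of a kernel density classifier whose orientation and bandwidth are determined by $\nabla g(x_0)$.

**Theorem 3.3 (Asymptotic normality).** *Let Assumptions 1 and 2 hold. Fix $x_0\in\mathcal S$, $D>0$ and a unit vector $e$ with $b_e=e\cdot\nabla g(x_0)\ne0$.*

*(i) With probability tending to one, $s\mapsto\hat f(x_0+se)$ has a zero in $[-Dh,Dh]$. Uniformly over such zeros $\hat s$,*
$$
\hat f(x_0)=\frac{U'(0)}{bh}\,\hat g(x_0)+o_P(r),\qquad \hat s=-\frac{\hat g(x_0)}{b_e}+o_P(hr).
$$

*(ii) If, in addition, $(nh^{d+4})^{1/2}\to\vartheta\in[0,\infty)$, then both*
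$$
\frac{b\sqrt{nh^{d+2}}}{U'(0)}\,\hat f(x_0)\qquad\text{and}\qquad -b_e\sqrt{nh^d}\;\hat s
$$
*converge in distribution to $N\big(\vartheta\beta(x_0),\,p(x_0)R_K\big)$.*

**Remark 3.1.** The condition $nh^{d+2}\to\infty$ cannot be weakened to $\liminf nh^{d+2}>0$. If $nh^{d+2}$ has a finite positive limit, the first statistic in (ii) is bounded by a constant with probability tending to one, by Proposition 3.1(a). It then has no nondegenerate normal limit.

## 4. Local asymptotic inference

To use Theorem 3.3 without knowing $x_0$, we must exclude zeros of $\hat f$ far from the boundary. For this purpose we strengthen Assumption 2 slightly.

**Assumption 3.** $h_\lambda\to0$ and $nh_\lambda^{d+2+\delta}\to\infty$ for some $\delta>0$.

**Proposition 4.1.** *Under Assumptions 1 and 3, for every compact $F\subset\Omega$ there is $D<\infty$ such that, for all $k$,*
$$
P\big(g(x)\hat f(x)\le0\text{ for some }x\in F\text{ with }|g(x)|\ge Dh_\lambda\big)=O(h_\lambda^k).
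$$

Consider a closed segment in $\Omega$ with unit direction $e$. Suppose that it meets $\mathcal S$ only at an interior point $x_0$, where $b_e\ne0$. Let $\hat x$ be any measurably chosen zero of $\hat f$ on the segment. Let $\hat p$ and $\hat\gamma$ be consistent estimators of $p(x_0)$ and $\nabla g(x_0)$, for example locally uniformly consistent pilot estimates evaluated at $\hat x$. Put $\hat h=(\lambda/|\hat\gamma|)^{1/(2m+1)}$.

**Corollary 4.2 (Confidence interval).** *Let Assumptions 1 and 3 hold, and let $nh_\lambda^{d+4}\to0$. If $z_{\alpha/2}$ is the upper $\alpha/2$ standard normal quantile, then*
$$
P\Big(|\hat x-x_0|\le\frac{z_{\alpha/2}}{|e\cdot\hat\gamma|}\sqrt{\frac{\hat pR_K}{n\hat h^d}}\,\Big)\longrightarrow1-\alpha .
$$

## 5. Global asymptotic risk

The excess misclassification risk, or regret, of a classifier is the integral of $|g|$ over the set where it disagrees with the Bayes rule. As in [23], we restrict it to a compact region. For a continuous weight $\varpi\ge0$ with compact support in $\Omega$, let
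$$
\mathcal R_n=\int\varpi\,|g|\,1\{\operatorname{sgn}\hat f\ne\operatorname{sgn}g\}\,dx .
$$
Let $\sigma$ denote surface measure on $\mathcal S$, or counting measure if $d=1$.

**Theorem 5.1 (Regret expansion).** *Under Assumptions 1 and 3,*
$$
E\mathcal R_n=\frac{\mathcal V}{nh_\lambda^d}+\mathcal Bh_\lambda^4+o\Big(\frac1{nh_\lambda^d}+h_\lambda^4\Big),
$$
*where*
$$
\mathcal V=\frac{R_K}2\int_{\mathcal S}\varpi\,p\,|\nabla g|^{\frac d{2m+1}-1}d\sigma,\qquad
\mathcal B=\frac12\int_{\mathcal S}\varpi\,\beta^2\,|\nabla g|^{-\frac4{2m+1}-1}d\sigma .
$$

**Remark 5.1.** Suppose that $\mathcal B>0$. Among sequences satisfying Assumption 3, the regret is asymptotically minimized by
$$
\lambda\sim\Big(\frac{d\mathcal V}{4\mathcal Bn}\Big)^{(2m+1)/(d+4)} .
$$
The minimum has exact order $n^{-4/(d+4)}$. Thus the order of the kernel changes the optimal $\lambda$ and the constant, but not this exponent.

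## 6. Examples

**Example 6.1 ($m=2$, $d=1$).** Here $U''''=t$ on $(-T,T)$, and $U'=U''=0$ at $\pm T$. Hence, for $|t|\le T$,
$$
U'(t)=\frac{(T^2-t^2)^2}{24},\qquad T=45^{1/5}.
$$
The function $G_0$ is the Green function of a clamped beam, which gives
$$
K(t)=\frac{(T-|t|)_+^2\,(T+2|t|)}{T^4},\qquad R_K=\frac{26}{35T},\qquad k_1=\frac{2T^2}{15}.
$$
If there is a single crossing and $g''(x_0)\neq0$, the minimized regret depends on $K$ through $(R_K^2k_1)^{2/5}$. This quantity exceeds its value for the Epanechnikov kernel by less than one percent.

**Example 6.2 ($m=2$, $d=2,3$).** This case includes the Laplace kernel on $\mathbb R^3$. The profile is unchanged. The Fourier transform of $G_0$ in $z'$ solves $(\partial_t^2-|\xi|^2)^2\widehat G=\delta_0$, with $\widehat G=\partial_t\widehat G=0$ at $\pm T$. Expanding at $\xi=0$ gives $k_1=2T^2/15$ and $k_2=2T^2/5$. Therefore
$$
\beta=\frac{T^2}{15}\big(3\Delta g-2\partial_\nu^2g\big).
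$$
The second moment of the equivalent kernel is three times as large in each direction along the boundary as across it.

## Appendix: Proofs

Constants $c,C>0$ may change from line to line and do not depend on $n$. We use the embedding of $H^m$ in a Hölder space on cubes and balls without further comment.

### A.1. Weighted estimates

For $L\ge1$ let $\omega=\omega_L=\exp\{-(1+|z|^2/L^2)^{1/2}\}$. Define
$$
\|v\|_\omega^2=\sum_{k\le m}\int\omega|\nabla^kv|^2,\qquad a(u,v)=\int\nabla^mu\cdot\nabla^mv,\qquad a_\rho(u,v)=\sum_{k\le m}c_k\rho^{2(m-k)}\int\nabla^ku\cdot\nabla^kv .
$$
We have $|\nabla^k\omega|\le CL^{-k}\omega$, and likewise for $1/\omega$. On sets of bounded diameter, $\omega$ varies by a bounded factor, uniformly in $L$. Leibniz' rule gives
$$
\Big|a(v,\omega v)-\int\omega|\nabla^mv|^2\Big|\le\frac CL\Big(\int\omega|\nabla^mv|^2\Big)^{1/2}\Big(\sum_{k<m}\int\omega|\nabla^kv|^2\Big)^{1/2}
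$$
and
$$
|(a_\rho-a)(u,\omega v)|\le C\rho^2\|u\|_\omega\|v\|_\omega,\qquad\rho\le1.\tag{A.1}
$$
Summing the interpolation inequality $\|v\|^2_{H^{m-1}(Q)}\le\delta\|\nabla^mv\|_{L^2(Q)}^2+C_\delta\|v\|^2_{L^2(Q)}$ over unit cubes, we obtain
$$
a(v,\omega_1v)\ge c\|v\|_{\omega_1}^2-C\int\omega_1v^2.\tag{A.2}
$$

Now fix $T,\theta>0$. On a box $(-T-1,T+1)\times Q'$, where $Q'$ is a unit cube of $\mathbb R^{d-1}$, Poincaré's inequality bounds $\|v\|_{H^m}^2$ by $C\{\int|\nabla^mv|^2+\theta\int_{|t|>T}v^2\}$. Sum over such boxes and over unit cubes outside them, and absorb the Leibniz error. For all sufficiently large $L$,
$$
a(v,\omega v)+\theta\int_{|t|>T}\omega v^2\ge c\|v\|_\omega^2.\tag{A.3}
$$

The next lemma is a variant of the doubling argument used for elliptic equations; compare [21].

**Lemma A.1.** *Let $f\in H^m_{\rm loc}$ be bounded, with $\nabla^mf\in L^2$ and $f(x_1)\neq0$, and let $\ell>0$. There is a point $x_*$ such that, with*
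$$
M=|f(x_*)|,\qquad\rho=\ell M^{1/(2m)},\qquad v(z)=f(x_*+\rho z)/f(x_*),
$$
*we have $M\ge|f(x_1)|$, $|x_*-x_1|\le\rho$ and $|v(z)|\le(1+|z|)^{2m}$. Moreover, $a(v,\omega_1v)\ge-C$, with $C=C(m,d)$. If $a(v,\omega_1v)\le C'$, then $v\ge1/2$ on a ball about $0$ whose radius depends only on $C',m,d$. For small $\rho$, the same holds with $a_\rho$ in place of $a$.*

*Proof.* Let $x_*$ maximize $\ell|f(x)|^{1/(2m)}-|x-x_1|$. The first three claims follow from maximality and the triangle inequality. Thus $\int\omega_1v^2\le C$. The others follow from (A.2), (A.1), the Hölder embedding and $v(0)=1$. ∎

### A.2. Proof of Proposition 2.1

*Step 1: Existence and optimality conditions.* Both integrands in $\mathcal E$ are nonnegative, so local weak compactness and Fatou's lemma give a minimizer. Two minimizers have the same $m$th derivative. Their difference is a bounded polynomial, hence a constant, and finiteness of $B$ forces it to vanish. Uniqueness implies that $U$ is odd.

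One-sided variations show that $\mu\ge0$ on $\{U>-1\}$ and $\mu\le0$ on $\{U<1\}$. Thus $\mu$ is a Radon measure with $\mu=U|\mu|$, which we call the *sign property*, and
$$
a(U,\psi)=\int t\psi-\int\psi\,d\mu.\tag{A.4}
$$
In particular, $U^{(2m-1)}$ has locally bounded variation and $U\in C^{2m-2}$.

*Step 2: The layer has finite width.* Put $w=1-U$, and suppose that $w(s_1)>0$ for some $s_1>2$. Apply Lemma A.1 to $w$ in dimension one, with $\ell=1$. This gives $\rho\le2$ and a point $s_*\ge s_1-2$. Let $\phi(t)=\omega_1((t-s_*)/\rho)$.

Since $U+\delta\phi w$ is admissible for $0\le\delta\le1$, we have $a(w,\phi w)+\int t\phi w\le0$. Rescaling and dividing by $M\rho$ yields
$$
a(v,\omega_1v)+s_*\int\omega_1v\le\rho\int|z|\omega_1v\le C .
$$
As $v\ge0$, Lemma A.1 gives $\int\omega_1v\ge c$, and then $s_*\le C$. So there is a least $T\in(0,\infty)$ with $U=1$ on $[T,\infty)$.

We record a converse. Suppose that $u$ is admissible, equals $\operatorname{sgn}t$ outside a bounded set, and that $\mu_u=t-(-1)^mu^{(2m)}$ has the sign property $\mu_u=u|\mu_u|$. Convexity gives $\mathcal E(U)-\mathcal E(u)\ge\int(1-Uu)\,d|\mu_u|\ge0$. Hence $u=U$.

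*Step 3: Truncated problems.* For $0<\tau\le T$, let $U_\tau$ minimize $\mathcal E$ over admissible functions equal to $\operatorname{sgn}t$ for $|t|\ge\tau$. It is unique and odd, it has the sign property on $(-\tau,\tau)$, and $U_T=U$.

We claim that the contact set $\{|U_\tau|=1\}$ has no accumulation point $s\in[0,\tau)$. Such a point would be positive, and by Rolle's theorem the derivatives of orders $1,\dots,m-1$ would vanish there. There are two cases.

- Suppose that $U_\tau(s)=-1$. The function equal to $-1$ for $t\le0$ and to $U_\tau(s+t)$ for $t>0$ is a competitor with at most half the energy. This is impossible.
- Suppose that $U_\tau(s)=1$. Replacing $U_\tau$ by $1$ on $[s,\infty)$ does not increase the energy, so $U_\tau=1$ there. The sign property then holds on $\mathbb R$, so $U_\tau=U$. This contradicts $s<T$.

If $\tau<T$, contact points cannot accumulate at $\tau$ from the left either. Suppose they did. To the left of $\tau$ and near it, $(-1)^mU_\tau^{(2m-1)}-t^2/2$ is nonincreasing, so $U_\tau^{(2m-1)}$ has a possibly infinite limit at $\tau-$. By Rolle's theorem, each derivative of order $1,\dots,2m-2$ has zeros accumulating at $\tau$. The limit must therefore be zero, and those derivatives also tend to zero. The sign property again extends to $\mathbb R$, which is a contradiction.

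Finally, $U(T\,\cdot/\tau)$ is a competitor for $U_\tau$, so $\mathcal E(U_\tau)\to\mathcal E(U)$ as $\tau\uparrow T$. The parallelogram identity gives $A(U_\tau-U)\to0$. Hence $U_\tau\to U$ uniformly.

*Step 4: Counting sign changes.* We use a Budan–Fourier count for splines; compare [11]. Let $u=U_\tau$ with $\tau\le T$. On $[0,\tau)$, the function $u$ is piecewise polynomial with locally finitely many knots, and $u^{(2m)}=(-1)^mt$ on each piece. Outside a locally finite set, let $N(s)$ be the number of sign changes in
$$
u'(s),\ u''(s),\ \dots,\ u^{(2m)}(s).
$$
Then $N(s)-m$ is even exactly when $u'(s)>0$.

Fix $s\in(0,\tau)$. Let $e_k=1\{u^{(k)}(s)=0\}$ for $1\le k\le2m-2$, and let $e_{2m-1}$ indicate that $u^{(2m-1)}$ has opposite signs on the two sides of $s$. Let $d_k$ be the indicator of a sign change between entries $k$ and $k+1$ at $s-$, minus the same indicator at $s+$.

For $k\le2m-2$, we have $d_k=1$ if $e_k=1$, and $d_k\ge-e_{k+1}$ otherwise. Thus $d_k\ge e_k-e_{k+1}+e_ke_{k+1}$. The function $(-1)^mu^{(2m-1)}$ increases strictly on each side of $s$ and jumps by $-\mu_u(\{s\})$. So $d_{2m-1}=e_{2m-1}$ if $\mu_u(\{s\})\le0$, and $d_{2m-1}\ge e_{2m-1}-2$ in all cases. Summation gives
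$$
N(s-)-N(s+)\ge e_1+e_1e_2-2\cdot1\{\mu_u(\{s\})>0\}.\tag{A.5}
$$

Suppose first that $\tau<T$. There are finitely many knots, and $u',\dots,u^{(m-1)}$ vanish at $\tau$. Thus $N(\tau-)\ge m-1$. Since $u'>0$ just left of $\tau$, parity improves this to $N(\tau-)\ge m$.

At each positive atom of $\mu_u$ in $(0,\tau)$, we have $u=1$ and $u'=0$. By Rolle's theorem, $u'$ has a further zero before the next such atom, or before $\tau$ if there is none. Summing (A.5) over $(s,\tau)$ therefore gives
$$
N(s)\ge m.\tag{A.6}
$$
This inequality passes to $u=U$. Indeed, near a point where $|U|<1$, the functions $U_\tau$ are eventually polynomials of degree $2m+1$, so they converge together with all their derivatives.

Now take $u=U$. Its even derivatives vanish at $0$, so $N(0+)\le m-1\{U'(0)=0\}$. By (A.6) and parity, $N(0+)=m$ and $U'(0)>0$.

Let $t_1<t_2<\cdots$ be the positive atoms of $\mu$ in $(0,T)$. By (A.5) and (A.6), we have $N=m$ and $U'>0$ up to the first of them, or up to $T$ if there are none. Suppose that $N(t_j-)=m$. Since $U'<0$ just right of $t_j$, parity and (A.6) give $N(t_j+)\ge m+1$. On the other hand, (A.5) gives $N(t_j+)\le m+1-e_2$. Hence
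$$
U''(t_j)<0,\qquad N(t_j+)=m+1 .
$$
By (A.5), (A.6) and Rolle's theorem, $U'$ then has exactly one zero before the next positive atom, or before $T$ if there is none. After that zero, $N=m$. By induction, all the $t_j$ are nondegenerate, and they are the only points of $(0,T)$ where $U=1$.

If there are finitely many $t_j$, then $U$ is a polynomial just left of $T$, and its derivatives of orders $1,\dots,2m-2$ vanish at $T$. Thus $m=N(T-)\ge2m-2$, and $m=2$. Conversely, let $m=2$. Then $N(t_1+)=3$ is impossible, because $U'$ and $U''$ would both be negative there. So there are no $t_j$, and $U$ increases on $[0,T]$.

*Step 5: Positivity for $m\ge3$.* Put $M=\|U''\|_\infty$. Suppose that $w=1-U$ attains a maximum $w(s)\ge1$ on $[t_1,T]$. Since $w(0)=1$ and $w(t_1)=w'(t_1)=w'(s)=0$,
$$
t_1\ge\sqrt{2/M},\qquad s-t_1\ge2/\sqrt M,\qquad w(t)\ge\{1-M(t-s)^2/2\}_+ .
$$
Consequently,
$$
M\,B(U)=2M\int_0^\infty tw\,dt\ge\tfrac83\sqrt2\,(2+\sqrt2)>12.\tag{A.7}
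$$

For an upper bound, take Bohman's probability density [4]
$$
q(t)=\frac{4\pi\cos^2(t/2)}{(\pi^2-t^2)^2}.
$$
Its characteristic function is $(1-|\xi|)\cos\pi\xi+\pi^{-1}\sin\pi|\xi|$ on $[-1,1]$, and zero elsewhere. This is at most $2(1-|\xi|)_+$ in absolute value, and the variance of $q$ is $\pi^2$. The admissible function $u_0(t)=-1+2\int_{-\infty}^tq$ therefore satisfies
$$
B(u_0)=\pi^2,\qquad A(u_0)\le\frac{16}\pi\int_0^1\xi^4(1-\xi)^2d\xi=\frac{16}{105\pi}<\frac{\pi}{64}.
$$
Choose a dilate $\tilde U$ of $U$ with $A(\tilde U)=A(u_0)$. Comparing $U$ with the inverse dilate of $u_0$ shows that $B(\tilde U)\le\pi^2$.

Write $\tilde U=u_1+u_2$, where $u_2$ contains the frequencies $|\xi|>1$. The Cauchy–Schwarz inequality and Plancherel's theorem give
$$
\|u_2^{(k)}\|_\infty\le\Big(\frac{A(\tilde U)}{\pi(2m-2k-1)}\Big)^{1/2},\qquad k=0,2 .
$$
Bernstein's inequality for bounded functions with spectrum in $[-1,1]$ gives $\|u_1''\|_\infty\le\|u_1\|_\infty\le1+\|u_2\|_\infty$. Hence $\|\tilde U''\|_\infty\le1+(1+5^{-1/2})/8<1.2$.

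The product $\|u''\|_\infty B(u)$ is invariant under dilation. So $MB(U)<1.2\pi^2<12$, contradicting (A.7). Thus $U>0$ on $(0,\infty)$. In particular, $U$ has no contacts with $-1$ there, and the proof is complete. ∎

### A.3. Proof of Proposition 2.2, and a uniqueness lemma

The Poincaré inequality preceding (A.3) shows that (2.2) dominates a multiple of the squared $H^m$ norm on $\mathcal H$. Completeness follows from continuity of traces and Fatou's lemma. So $\mathcal H$ is a reproducing kernel Hilbert space, and the symmetries of $G_0$ follow from those of (2.2).

Fix $L$ so large that (A.3) holds. Let $\mathcal H_\omega$ be the Hilbert space of $v\in H^m_{\rm loc}$ that vanish on $\Gamma\times\mathbb R^{d-1}$ and satisfy
$$
\|v\|_\omega^2+\sum_j\kappa_j\int(\omega|\partial_tv|^2)(t_j,z')\,dz'<\infty .
$$
Define $\mathcal H_{1/\omega}$ likewise. On the contact hyperplanes, $\partial_t(\omega v)=\omega\partial_tv$. Hence multiplication by $\omega$ is an isomorphism from $\mathcal H_\omega$ to $\mathcal H_{1/\omega}$. By (A.3), the form $(v,w)\mapsto\langle v,\omega w\rangle$ is bounded and coercive on $\mathcal H_\omega$.

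The Lax–Milgram theorem now shows that (2.2) identifies each of $\mathcal H_\omega$ and $\mathcal H_{1/\omega}$ with the dual of the other. Since $\mathcal H_{1/\omega}\subset\mathcal H\subset\mathcal H_\omega$, it follows that
$$
G_z\in\mathcal H_{1/\omega},\qquad \langle v,G_z\rangle=v(z)\quad\text{for all }v\in\mathcal H_\omega.\tag{A.8}
$$
In particular, $|G_z|\le C_z\omega^{1/2}$.

We have $U'\in\mathcal H_\omega$, because $m+1\le2m-1$ and $\sum_j\kappa_jU''(t_j)^2\le C|\mu|([-T,T])$. For $\psi\in\mathcal H_{1/\omega}$, the function $\Psi(t)=\int\psi(t,z')dz'$ lies in $H^m(\mathbb R)$ and is supported in $[-T,T]$. Integration by parts gives
$$
a(U',\psi)=-\int\Psi'(t)\,\{t\,dt-\mu(dt)\}=\int\psi+\sum_j\mu(\{t_j\})\Psi'(t_j).
$$
The last sum cancels the sum in (2.2). Thus $\langle U',\psi\rangle=\int\psi$, and (A.8) gives $\int G_0=U'(0)$. ∎

Let $\mathcal D$ be the linear span of the following test functions:

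- (I) functions in $C_c^\infty$ supported away from $\Gamma\times\mathbb R^{d-1}$;
- (II) functions $\phi U'$, where $\phi\in C_c^\infty$ and the support of $\phi$ meets $\Gamma\times\mathbb R^{d-1}$ only within one hyperplane $\{t=t_j\}$.

Then $\mathcal D\subset\mathcal H_{1/\omega}$. For $\psi\in\mathcal D$, the sum in $\langle v,\psi\rangle$ is finite, so this expression is a continuous functional of $v\in H^m_{\rm loc}$.

**Lemma A.2.** *Suppose that $\|v\|_\omega<\infty$, that $v=0$ on $\Gamma\times\mathbb R^{d-1}$, and that $\langle v,\psi\rangle=0$ for all $\psi\in\mathcal D$. Then $v=0$.*

*Proof.* We first extend the identity to every $\psi\in H^m$ that vanishes on $\Gamma\times\mathbb R^{d-1}$ and has compact support in $\{|t|<T\}$. By a partition of unity, it suffices to treat $\psi$ supported close to one hyperplane $\{t=t_j\}$. We may take $\psi$ smooth: mollify in $z'$, then in $t$, and subtract the resulting small trace times a cutoff in $t$.

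Let $\pi_j$ be the Taylor polynomial of $U'$ of degree $m-1$ at $t_j$. It has a simple zero there, so $\phi=\psi/\pi_j$ is smooth. All derivatives of order less than $m$ of $\psi-\phi U'=\phi(\pi_j-U')$ vanish on the hyperplane. This function is therefore an $H^m$ limit of functions of type (I), supported in a fixed small neighborhood of the support of $\psi$. The extension follows.

Choose smooth $\chi_k(t)\in[0,1]$, equal to $1$ for $|t|\le T-2/k$ and to $0$ for $|t|\ge T-1/k$, with $|\chi_k^{(i)}|\le Ck^i$. Test with $\chi_k\omega v$ times nonnegative cutoffs in $z'$ that increase to one. The hyperplane terms are nonnegative, so $a(v,\chi_k\omega v)\le0$.

Since $v=0$ for $|t|\ge T$, Poincaré's inequality on the strips $T-2/k<|t|<T$ gives $\|\chi_kv-v\|_\omega\to0$. Hence $a(v,\omega v)\le0$, and (A.3) gives $v=0$. ∎

### A.4. Empirical process bounds

Write $\mathbb G_nf=(nh^d)^{-1/2}\sum_i\{f(Z_i,Y_i)-Ef(Z_1,Y_1)\}$. For a unit lattice cube $Q$, put $\omega_Q=\sup_Q\omega$ and $\varrho_Q=1+\sup_Q|z|$. Let $\mathcal F_Q$ consist of the functions of $(z,y)$
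$$
1_Q\,\phi\,yv\qquad\text{and}\qquad1_Q\,\phi\,\{yv-s(1-yU)\}_+ ,
$$
where $\|v\|_{H^m(Q)}\le1$, $s\ge0$ and $\phi\in\{1,\omega/\omega_Q\}$.

**Lemma A.3.** *Let Assumptions 1 and 2 hold.*

*(a) There are random variables $\Xi=\Xi_n\ge1$, with every moment bounded in $n$, such that for all $v$ with $\|v\|_\omega<\infty$,*
$$
|\mathbb G_n(y\omega v)|+\big|\mathbb G_n\big(\omega\{y(U+v)-1\}_+\big)\big|\le C\,\Xi\,\|v\|_\omega,\qquad |S_n(\omega v)|\le Cr\,\Xi\,\|v\|_\omega .
$$

*(b) For each fixed $Q$,*
$$
\lim_{\delta\to0}\limsup_{n\to\infty}E\sup\Big\{|\mathbb G_nf|:f\in\mathcal F_Q,\ \sum_{y=\pm1}\int|f(z,y)|\,dz\le\delta\Big\}=0 .
$$

*Proof.* The unit ball of $H^m(Q)$ has $\delta$-entropy at most $C\delta^{-d/m}$ in the supremum norm [2]. For fixed $v$, the functions of the second kind are bounded and monotone in $s$. Hence $C\delta^{-2}$ balls of radius $\delta$ cover them in $L^2$ of any probability measure. Thus $\mathcal F_Q$ has envelope $C1_Q$ and uniform entropy integral $\mathcal J(\delta)\le C\delta^{1-d/(2m)}$ for $\delta\le1$.

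We have $P(Z_1\in Q)\le Ch^d\varrho_Q^d$. This follows from Assumption 1 when $\varrho_Q\le c/h$, and is trivial otherwise. Let $\xi_Q=\sup_{\mathcal F_Q}|\mathbb G_nf|$, and let $n_Q$ be the number of $Z_i$ in $Q$. Symmetrization and Dudley's entropy bound, applied conditionally on the data, give
$$
E\xi_Q^k\le C_kE\{n_Q/(nh^d)\}^{k/2}\le C_k\varrho_Q^{dk/2}.
$$
Set $\Xi^2=1+\sum_Q\omega_Q\xi_Q^2$. Its moments are bounded by Minkowski's inequality. On each cube, divide by $\|v\|_{H^m(Q)}$ and take $s=1/\|v\|_{H^m(Q)}$. Summation and the Cauchy–Schwarz inequality give the first bound in (a).

Next, $S_n(\psi)=\varepsilon\mathbb G_n(y\psi)+\int\psi\,d\gamma_n$ for a deterministic signed measure $\gamma_n$. For $|z|\le c/h$, its density is $g(x_0+hOz)/(bh)-t=O(h|z|^2)$. On any other cube, its variation is at most $C(h^{-d-1}+\varrho_Q)$. Therefore
$$
|\gamma_n|(Q)\le Ch\varrho_Q^{d+2},\tag{A.9}
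$$
which gives the second bound in (a).

For (b), we use Theorem 2.1 of [28]. It states that, for a measurable class with envelope $F\le1$ and $Pf^2<\delta^2PF^2$ for all $f$,
$$
E\sup_f\sqrt n\,|(P_n-P)f|\le C\mathcal J(\delta)\Big(1+\frac{\mathcal J(\delta)}{\delta^2\sqrt n\,\|F\|_{P,2}}\Big)\|F\|_{P,2}.
$$
After division by a constant, our envelope is $1_Q$, and $\|1_Q\|_{P,2}^2\asymp h^d$. Also, $Pf^2\le Ch^d\sum_y\int|f|$. Since $nh^d\to\infty$, the claim follows. ∎

The proof of the first bound in (a) uses only $|U|\le1$ and local boundedness of $p$. It therefore also applies around any center in $\Omega$, with $U$ replaced by $1$. The constants in (a) are uniform over compact sets of centers.

### A.5. Proof of Proposition 3.1

Comparison with $f=0$ in (2.1) gives the deterministic bound
$$
\|\hat f\|_\infty\le C\lambda^{-1/2}.\tag{A.10}
$$

*Part (a).* Let $\phi$ be smooth with bounded derivatives and $0\le\phi\le1$. Compare $\hat f$ with $(1-\delta\phi)\hat f$, use convexity of the loss, and let $\delta\downarrow0$. With $P_n$ the empirical measure, this gives
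$$
\lambda J(\hat f,\phi\hat f)+P_n\{\phi(1-y\hat f)_+\}\le P_n\phi.\tag{A.11}
$$

Cover a compact neighborhood of $F$ in $\Omega$ by grid cubes of side $\lambda^{1/(2m)}$. Consider the event that each cube contains between $cn\lambda^{d/(2m)}$ and $Cn\lambda^{d/(2m)}$ observations of each label. Since
$$
n\lambda^{d/(2m)}\ge nh_\lambda^{d+1}\ge c/h_\lambda,
$$
Chernoff's bound shows that this event fails with probability $O(h_\lambda^k)$ for every $k$. We work on this event.

Let $\Lambda$ be a large constant, and suppose that $|\hat f(x_1)|\ge\Lambda^{2m}$ for some $x_1\in F$. Apply Lemma A.1 with $\ell=\Lambda\lambda^{1/(2m)}$. By (A.10),
$$
\Lambda\lambda^{1/(2m)}\le\rho\le C\Lambda\lambda^{1/(4m)}\to0 .
$$
For $\phi(x)=\omega_1((x-x_*)/\rho)$, we have $P_n\phi\le C\rho^d+e^{-c/\rho}\le C\rho^d$. Divide (A.11) by $M\rho^d\Lambda^{-2m}$, and use $M\ge\Lambda^{2m}$. For small $\lambda$, we obtain
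$$
a_\rho(v,\omega_1v)+\frac{\Lambda^{2m}}{M\rho^d}\,P_n\{\phi(1-y\hat f)_+\}\le C,
$$
with $C$ independent of $\Lambda$.

By Lemma A.1, the first term is at least $-C$, and $v\ge1/2$ on a ball of radius $\theta_0\le1$ independent of $\Lambda$. Observations in the corresponding ball about $x_*$ whose label is $-\operatorname{sgn}\hat f(x_*)$ have loss at least $M/2$. For large $\Lambda$, their empirical mass is at least $c(\theta_0\rho)^d$. Hence $c\theta_0^d\Lambda^{2m}\le C$, which is false for large $\Lambda$. This proves (a).

*Part (b).* Define
$$
\Pi_n(u;\phi)=\frac1{nbh^{d+1}}\sum_i\phi(Z_i)\{Y_iu(Z_i)-1\}_+ ,
$$
and let $\Pi(u;\phi)$ be its expectation for fixed $u$. Then $\Pi_n-\Pi=\varepsilon\mathbb G_n(\phi(yu-1)_+)$.

Write $(1-x)_+=1-x+(x-1)_+$, and divide the criterion (2.1) by $bh^{d+1}$. Up to an additive constant, it becomes
$$
\tfrac12a_h(u,u)-\frac1{nbh^{d+1}}\sum_iY_iu(Z_i)+\Pi_n(u;1).
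$$
Put $v=\hat u-U$. From now on, $\mu$ also denotes $\mu(dt)\,dz'$. Optimality, convexity and (A.4) show that, whenever $\|\psi\|_{1/\omega}<\infty$,
$$
a(v,\psi)-\int\psi\,d\mu-S_n(\psi)+(a_h-a)(\hat u,\psi)+\Pi_n(\hat u+\psi;1)-\Pi_n(\hat u;1)\ge0.\tag{A.12}
$$

Take $\psi=-\omega v$, so that $\hat u+\psi=(1-\omega)\hat u+\omega U$. Since $|U|\le1$, the last difference in (A.12) is at most $-\Pi_n(\hat u;\omega)$. On the contact set, $-Uv=|v|-2(U\hat u-1)_+$. Lemma A.3 and (A.1) now give
$$
a(v,\omega v)+\int\omega|v|\,d|\mu|+\Pi(\hat u;\omega)\le2\int\omega(U\hat u-1)_+\,d|\mu|+Cr\Xi\|v\|_\omega+Ch^2\|v\|_\omega^2.\tag{A.13}
$$

We absorb the integral on the right. Let $\mathbb B_n=\{|z|\le\delta_0/h\}$. There is $c_*>0$ such that, for all small fixed $\delta_0$,
$$
\Pi(\hat u;\omega)\ge\frac{c_*}h\int_{2\mathbb B_n}\omega(|\hat u|-1)_+\,dz.\tag{A.14}
$$
By (A.10) and the decay of $\omega$, the region outside $\mathbb B_n$ contributes $O(h^2)$ to the integral in question, and also to $\int\omega v^2$. On $\mathbb B_n$, the absolutely continuous part of $|\mu|$ has density at most $\delta_0/h$. If $\delta_0\le c_*/8$, it contributes at most $\Pi(\hat u;\omega)/4$ to the right side of (A.13).

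The rest of $|\mu|(dt)$ consists of atoms in $[-T,T]$ with finite total mass. At such an atom $s$, Taylor's formula gives, for $\rho=\Lambda h$ and almost every $z'$,
$$
\{U(s)\hat u(s,z')-1\}_+\le\frac1{2\rho}\int_{s-\rho}^{s+\rho}(|\hat u|-1)_+\,dt+\rho\int_{s-\rho}^{s+\rho}\big(|U''|+|\partial_t^2v|\big)\,dt .
$$
Integrate against $2\omega$ over the section of $\mathbb B_n$, and sum over the atoms. By (A.14), the first term contributes at most $C\Lambda^{-1}\Pi(\hat u;\omega)$. This is at most $\Pi(\hat u;\omega)/4$ for a large constant $\Lambda$. The second term contributes at most $Ch^2+Ch^{3/2}\|v\|_\omega$. Thus
$$
a(v,\omega v)+\int\omega|v|\,d|\mu|+\tfrac12\Pi(\hat u;\omega)\le Cr\Xi\|v\|_\omega+Ch^2(1+\|v\|_\omega^2).
$$

Let $\mathcal A_n=\{\sup_F|\hat f|\le M_0\}$ be the event from part (a), where $F$ contains the ball of radius $\delta_0$ about $x_0$. On $\mathcal A_n$,
$$
\int_{|t|>T}\omega v^2\le\frac{M_0+1}T\int\omega|v|\,d|\mu|+Ch^2 .
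$$
The constant $M_0$ does not depend on $L$. We may therefore fix $L$ so that (A.3) holds with $\theta=\min(1,T)/(2M_0+2)$. For large $n$, we conclude that
$$
\|v\|_\omega^2+\int\omega|v|\,d|\mu|+\Pi(\hat u;\omega)\le Cr^2\Xi^2\qquad\text{on }\mathcal A_n.\tag{A.15}
$$
This proves (b). The constants and the event $\mathcal A_n$ can be chosen uniformly for $x_0$ in a compact subset of $\mathcal S$. ∎

### A.6. Proof of Theorem 3.2

Put $V_n=(\hat u-U)/r$, so that $\|V_n\|_\omega=O_P(1)$. We first show that
$$
\langle V_n,\psi\rangle-S_n(\psi)/r=o_P(1)\qquad\text{for every }\psi\in\mathcal D.\tag{A.16}
$$

*Type (I).* With probability tending to one, $|\hat u|<1$ on the support of $\psi$. Apply (A.12) to small positive and negative multiples of $\psi$. The terms involving $\mu$ and $\Pi_n$ vanish. Hence the left side of (A.16) is $O_P(h^2/r)$.

*Type (II).* Consider $\phi U'$, associated with $t_j$. Fix $s\in\mathbb R$ and let
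$$
\Phi(z)=z+sr\phi(z)e_1 .
$$
For large $n$, this is a diffeomorphism that equals the identity outside a fixed box $\mathbb B$ made of lattice cubes. It differs from the identity by $O(r)$ in every $C^k$ norm. In (A.12), take
$$
\psi=\hat u\circ\Phi-\hat u=r(\psi_1+\psi_2),\qquad \psi_1=\frac{U\circ\Phi-U}r,\qquad\psi_2=V_n\circ\Phi-V_n .
$$
Since $U\in H^{m+1}_{\rm loc}$, we have $\psi_1\to s\phi U'$ in $H^m$. Also, $\|\psi_2\|_{H^m}=O_P(1)$ and $\|\psi_2\|_\infty=o_P(1)$. We divide (A.12) by $r^2$ and examine each term.

First, convexity and a change of variables give
$$
a(V_n,\psi_2)\le\frac12\int_{\mathbb B}\big\{|\nabla^m(V_n\circ\Phi)|^2-|\nabla^mV_n|^2\big\}=O_P(r).
$$
Hence $a(v,\psi)/r^2\le s\,a(V_n,\phi U')+o_P(1)$.

Second, $U'(t_j)=0$, $U\in C^2$ and $\|V_n\|_{H^2(\mathbb B)}=O_P(1)$. Taylor's formula in $t$ therefore gives
$$
-\frac1{r^2}\int\psi\,d\mu=-\mu(\{t_j\})\int\Big\{s\phi\,\partial_tV_n+\frac{s^2}2\phi^2U''\Big\}(t_j,z')\,dz'+o_P(1).
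$$
On this hyperplane, $-\mu(\{t_j\})\phi=\kappa_j\partial_t(\phi U')$. So the term linear in $s$ is exactly the hyperplane term of $s\langle V_n,\phi U'\rangle$.

Third, $S_n(\psi)/r^2=sS_n(\phi U')/r+o_P(1)$. Here we apply Lemma A.3(a) to $\psi_1-s\phi U'$, and Lemma A.3(b) and (A.9) to $\psi_2$. The term containing $a_h-a$ contributes $O_P(h^2/r)=o_P(1)$.

It remains to treat $\Pi_n(\hat u\circ\Phi;1_{\mathbb B})-\Pi_n(\hat u;1_{\mathbb B})$. The densities $p_\pm$ are continuous and positive at $x_0$, so a change of variables gives
$$
\Pi(\hat u\circ\Phi;1_{\mathbb B})=\{1+o(1)\}\,\Pi(\hat u;1_{\mathbb B}).
$$
By (A.15), the difference of these two terms is $o_P(r^2)$.

Now let $u$ be either $\hat u$ or $\hat u\circ\Phi$. Then $\|u-U\|_{H^m(\mathbb B)}=O_P(r)$. Thus, with arbitrarily high probability, the restriction of $(yu-1)_+/r$ to each cube $Q\subset\mathbb B$ lies in a fixed multiple of $\mathcal F_Q$. Its Lebesgue integral is $O_P(hr)$, by (A.14) and (A.15). Lemma A.3(b) gives
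$$
(\Pi_n-\Pi)(u;1_{\mathbb B})=o_P(\varepsilon r)=o_P(r^2).
$$

Collecting the terms, we have
$$
s\big\{\langle V_n,\phi U'\rangle-S_n(\phi U')/r\big\}\ge-Cs^2-o_P(1),
$$
with $C$ independent of $s$. Using both signs of $s$, and then letting $s\to0$, proves (A.16).

*Conclusion.* By Lemma A.3(a) and the duality in Section A.3, there is $W_n\in\mathcal H_\omega$ with $\|W_n\|_\omega\le C\Xi$ and $\langle W_n,\psi\rangle=S_n(\psi)/r$ for all $\psi\in\mathcal H_{1/\omega}$. By (A.8), $W_n(z)=S_n(G_z)/r$. By (A.15) and (A.16), the difference $D_n=V_n-W_n$ satisfies
$$
\|D_n\|_\omega=O_P(1),\qquad\int\omega|D_n|\,d|\mu|=O_P(r),\qquad\langle D_n,\psi\rangle=o_P(1)\quad(\psi\in\mathcal D).\tag{A.17}
$$

Fix $C,\delta>0$. On the ball $\{\|v\|_\omega\le C\}$, weak convergence implies locally uniform convergence. Hence
$$
\mathcal C=\Big\{v:\|v\|_\omega\le C,\ \sup_{|z|\le D}|v(z)|\ge\delta\Big\}
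$$
is weakly compact. For $\eta>0$ and $\psi\in\mathcal D$, the conditions $\int\omega|v|\,d|\mu|\le\eta$ and $|\langle v,\psi\rangle|\le\eta$ define weakly closed subsets of $\mathcal C$.

The intersection of all these subsets is empty. Indeed, any member would vanish on the support $\Gamma\times\mathbb R^{d-1}$ of $|\mu|$, and would then be zero by Lemma A.2. So some finite intersection is empty, and (A.17) gives $P(D_n\in\mathcal C)\to0$. Letting $C\to\infty$ completes the proof. ∎

### A.7. Proof of Theorem 3.3

Since $\int tG_0=0$, we have $S_n(G_0)=U'(0)\hat g(x_0)/(bh)$. Theorem 3.2 gives the expansion of $\hat f(x_0)$.

Proposition 2.1 implies
$$
|U(t)|\ge c\min(|t|,1).\tag{A.18}
$$
For $|s|\le Dh$,
$$
\hat f(x_0+se)=U(s\,e\cdot\nu/h)+rV_n(sO^\top e/h),
$$
and $V_n$ has local Hölder norm $O_P(1)$. Hence a zero exists with probability tending to one, and all zeros satisfy $\hat s/h=O_P(r)$. Uniformly over them,
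$$
0=U'(0)\,\hat s\,e\cdot\nu/h+\hat f(x_0)+o_P(r).
$$
This proves (i).

By Taylor's formula and the symmetry and decay of $K$,
$$
E\hat g(x_0)=h^2\beta(x_0)+o(h^2),\qquad nh^d\operatorname{Var}\hat g(x_0)\to p(x_0)R_K .
$$
Since $K$ is bounded and $nh^d\to\infty$, Lindeberg's theorem gives
$$
\hat g(x_0)=h^2\beta(x_0)+\Big(\frac{p(x_0)R_K}{nh^d}\Big)^{1/2}\zeta_n+o(h^2),\qquad\zeta_n\xrightarrow{d}N(0,1).\tag{A.19}
$$
Under the condition in (ii), $r=O(\varepsilon)$, so (ii) follows from (i). ∎

### A.8. Proofs of Proposition 4.1 and Corollary 4.2

By symmetry between the labels, consider $x_1\in F$ with $g(x_1)\ge Dh_\lambda$, where $D\ge1$. Rescale around $x_1$, taking $b=1$, $h=h_\lambda$ and $O=I$ in the definitions. Put $v=\hat u-1$. We work on the event $\mathcal A_n$ for a compact neighborhood of $F$.

Use the direction $-\omega v$ in the optimality condition, as in the derivation of (A.13), and apply Lemma A.3(a) with $U$ replaced by $1$. Using (A.10) outside $\mathbb B_n$, we obtain
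$$
a(v,\omega v)+\frac1h\int_{\mathbb B_n}\omega\,(p_+v_+-gv)\,dz\le C\varepsilon\Xi\|v\|_\omega+Ch^2(1+\|v\|_\omega^2).
$$
The densities are evaluated at $x_1+hz$. We have $p_+v_+-gv\ge\min(p_-,g)|v|$. For small $h$, we also have $\min(p_-,g)/h\ge D-C|z|$ on $\mathbb B_n$. Since $|v|\le M_0+1$ there, the second term on the left is at least
$$
\frac1{M_0+1}\int\omega v^2-Ch^2-\eta_D,\qquad\eta_D=C\int_{C|z|>D-1}|z|\,\omega\,dz .
$$
By (A.3), $\|v\|_\omega^2\le C(\varepsilon^2\Xi^2+h^2+\eta_D)$, and $\eta_D\to0$ as $D\to\infty$.

For a large fixed $D$, it follows that $\hat u>0$ on the unit ball unless $\Xi\ge c/\varepsilon$. Under Assumption 3, $\varepsilon\le h^{\delta/2}$ eventually, so this exceptional event has probability $O(h^k)$ for all $k$. A union bound over an $h$-net with $O(h^{-d})$ centers proves Proposition 4.1.

By transversality and Proposition 4.1, all zeros on the segment in Corollary 4.2 lie within $Ch$ of $x_0$, with probability tending to one. The corollary follows from Theorem 3.3(ii) with $\vartheta=0$ and Slutsky's theorem. ∎

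### A.9. Proof of Theorem 5.1

Take $\mathcal A_n$ for a compact neighborhood of the support of $\varpi$. By Propositions 3.1(a) and 4.1, the event $\mathcal A_n^c$ and the region $\{|g|\ge Dh_\lambda\}$ contribute $o(h_\lambda^4)$ to $E\mathcal R_n$.

The remaining region is covered by normal coordinates $x=x_0+s\nu(x_0)$, where $x_0$ ranges over a compact set $\mathcal S_0\subset\mathcal S$ and $|s|\le Ch$. These coordinates are injective for small $h$. Uniformly in them, the Jacobian is $1+o(1)$, $g(x)=bs\{1+o(1)\}$ and $\varpi(x)=\varpi(x_0)+o(1)$. Substituting $s=hr\tau$ gives
$$
E\mathcal R_n=\int_{\mathcal S_0}\{\varpi(x_0)+o(1)\}\,bh^2r^2\,I_n(x_0)\,d\sigma(x_0)+o(h_\lambda^4),
$$
where $b$, $h$ and $r$ depend on $x_0$, and
$$
I_n(x_0)=\int_{|\tau|\le C/r}|\tau|\,P\big\{\tau\,\hat u(r\tau e_1)\le0,\ \mathcal A_n\big\}\,d\tau .
$$
By (A.15) and (A.18), the event in this integral implies $\Xi\ge c|\tau|$. The integrand is therefore at most $C|\tau|(1+|\tau|)^{-4}$, uniformly in $x_0$ and $n$.

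Fix $x_0$ and $\tau$. Theorem 3.3(i), (A.19) and the Hölder bound on $V_n$ give
$$
\frac{\hat u(r\tau e_1)}{rU'(0)}=\tau+\alpha_n+\varsigma_n\zeta_n+o_P(1),\qquad \alpha_n=\frac{h\beta}{br},\qquad\varsigma_n=\frac{\varepsilon\sqrt{pR_K}}r .
$$
Both coefficient sequences are bounded. Consider a subsequence along which they converge to $(\alpha,\varsigma)$. The probabilities then converge for almost every $\tau$. With $\zeta\sim N(0,1)$, dominated convergence gives
$$
I_n(x_0)\to E\int|\tau|\,1\{\tau(\tau+\alpha+\varsigma\zeta)\le0\}\,d\tau=\frac{\alpha^2+\varsigma^2}2 .
$$
Thus $I_n(x_0)-(\alpha_n^2+\varsigma_n^2)/2\to0$ along the full sequence. This difference is uniformly bounded, so dominated convergence applies over $\mathcal S_0$ as well. Finally,
$$
bh^2r^2\,\frac{\alpha_n^2+\varsigma_n^2}2=\frac1{2b}\Big(h^4\beta^2+\frac{pR_K}{nh^d}\Big),
$$
and $h^2r^2\asymp(nh_\lambda^d)^{-1}+h_\lambda^4$ uniformly on $\mathcal S_0$. Inserting $h=h_\lambda b^{-1/(2m+1)}$ gives the stated constants. ∎
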